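# On the Pass Complexity of Deterministic Spanning Forests in Dynamic Streams

Claude

*Autonomous unpublished manuscript*

## Abstract

With randomness, one pass and $\tilde O(n)$ bits suffice to find a spanning forest of a multigraph given by edge insertions and deletions [Ahn-Guha-McGregor, SODA'12]. Without randomness, the best known algorithm with this much space makes $O(\log n/\log\log n)$ passes [Assadi-Chakrabarty-Khanna, ESA'21]. That algorithm was known to be optimal among those restricted to OR queries, and the question was open even for linear queries.

We show that it is optimal among all deterministic algorithms. Our results are:

1. **Dynamic streams:** Every deterministic $p$-pass algorithm for spanning forest needs $\tilde\Omega(n^{1+1/p})$ bits. The deterministic pass complexity with $\tilde O(n)$ bits is therefore $\Theta(\log n/\log\log n)$. The lower bound also holds for constant-factor approximate matching.
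2. **Linear queries:** Every deterministic $r$-round algorithm for spanning forest needs $\tilde\Omega(n^{1+1/r})$ linear queries in some round, even with arbitrary real coefficients.
3. **Support finding:** Both bounds follow from a tight direct sum theorem. Finding $m$ nonzero coordinates of a nonnegative $M$-dimensional vector in $p$ passes takes $\tilde\Theta(m(M/m)^{1/p})$ bits.

We build on the method of [Chen-Khanna-Li, FOCS'22], who bound the power of a sketch by downscaling a few edges until it is *almost regular* and then sampling. We show that almost regularity lets an adversary delete nearly all of any prescribed edge set without changing the sketch or making a weight negative.

## 1 Introduction

Ahn, Guha, and McGregor [AGM12] showed that a spanning forest can be recovered from a random linear sketch of $\tilde O(n)$ bits, and Nelson and Yu [NY19] determined the optimal size. Many dynamic streaming algorithms use this sketch as a subroutine. This paper asks how many extra passes it takes to do without its randomness. We work in two models.

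**Definition 1.1 (Dynamic streams).** A stream is a sequence of $\operatorname{poly}(M)$ updates $x_e\leftarrow x_e\pm1$ to a vector $x\in\mathbb Z^M$ that starts at zero and stays nonnegative. An algorithm with $S$ bits changes its memory by an arbitrary function of the pass number, the memory, and the current update. Its output is a function of its final memory.

**Definition 1.2 (Linear queries).** A linear query $a\in\mathbb R^M$ to an unknown $w\in\mathbb R^M_{\ge0}$ returns $\langle a,w\rangle$. In an $r$-round algorithm, the queries of each round depend only on the answers from earlier rounds.

For graphs, $M=\binom n2$ and the coordinates are edge multiplicities or weights.

Assadi, Chakrabarty, and Khanna [ACK21] gave a deterministic spanning forest algorithm with $O(r)$ rounds of $\tilde O(n^{1+1/r})$ *OR queries*, each asking whether a set of pairs contains an edge. A counter answers such a query, so this is also a streaming algorithm. They proved an $\tilde\Omega(n^{1+1/r})$ lower bound for $r$ rounds of OR queries. For linear queries, they proved that finding a *single* nonzero coordinate needs $M^{1/r}-1$ queries in some round, and left the spanning forest bound open. With $M=\binom n2$, their single-coordinate bound is $O(n)$ as soon as $r\ge2$. Chakrabarti and Stoeckl [CS21] studied the single-coordinate problem further for Boolean vectors.

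Recent deterministic lower bounds for connectivity concern one round of communication. Robinson and Tan [RT26] proved an $\Omega(n^{1/3})$ bound on the message length in distributed sketching. Parter and Tzalik [PT26] ruled out deterministic fault-tolerant connectivity oracles of near-linear size. We know of no earlier superlinear lower bound for spanning forest with two or more passes, or with two or more rounds of linear queries.

### 1.1 Our results

Throughout, $\tilde O,\tilde\Omega,\tilde\Theta$ hide polylogarithmic factors, logarithms are base 2 unless written $\ln$, and $M,n$ are sufficiently large. All our lower bounds go through the following problem.

**Definition 1.3 (Support finding).** Given a nonnegative vector with at least $M/2$ nonzero coordinates out of $M$, output $m$ of them.

**Dynamic streams.** Our main theorem places no restriction on how the algorithm uses its memory.

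**Theorem 1.4 (Lower bound for dynamic streams).** Let $1\le m\le M/4$ and $1\le p\le\log M$. Every deterministic $p$-pass algorithm for support finding uses
$$\Omega\!\left(\frac{m\,(M/m)^{1/p}}{p^5\log M}\right)$$
bits. This holds even for streams of length at most $M^{22}$ in which all insertions precede all deletions.

An interval search uses $O(m(M/m)^{1/p}\log M)$ bits (Appendix A). The theorem is thus tight up to polylogarithmic factors for all these $m$ and $p$.

A graph with at least $\frac12\binom n2$ distinct edges has a vertex with at least $(n-1)/2$ neighbors. It also has a matching of size at least $(n-1)/8$, by the greedy algorithm. So a spanning forest, or a constant-factor approximate matching, solves support finding with $m=\Theta(n)$.

**Corollary 1.5 (of Theorem 1.4).** For $p\le\log n$, every deterministic $p$-pass algorithm that outputs a spanning forest, a maximal matching, or an $O(1)$-approximate maximum matching of a multigraph uses $\Omega(n^{1+1/p}/(p^5\log n))$ bits. With $\tilde O(n)$ bits, it needs $\Omega(\log n/\log\log n)$ passes.

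For spanning forest, this matches the $O(p)$-pass, $\tilde O(n^{1+1/p})$-bit algorithm of [ACK21], which we recall in Appendix A. For approximate matching, randomized algorithms need only $O(\log\log n)$ passes [ABKNS25].

**Linear queries.** An answer to a linear query can carry arbitrarily many bits, so this model needs its own proof.

**Theorem 1.6 (Lower bound for linear queries).** Let $1\le m\le M/4$. Every deterministic $r$-round algorithm for support finding makes
$$\Omega\!\left(\frac{m\,(M/m)^{1/r}}{r^2\log M}\right)$$
linear queries in some round. In particular, finding a spanning forest takes $\Omega(n^{1+1/r}/(r^2\log n))$ queries in some round.

This settles the case left open in [ACK21]. It also covers cut queries, which are linear.

**Scope.** Our bounds concern multigraphs or weighted graphs, as in [ACK21], and algorithms that output edges. We prove nothing about simple graphs or about merely deciding connectivity. Theorem 1.4 itself needs multiplicities. For a Boolean vector, two passes and $\tilde O(m+M/m)$ bits suffice: find the densest block of $4m$ coordinates, then store it.

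### 1.2 Roadmap

Section 2 outlines the proofs, and Section 3 lists the known results we use. Section 4 proves the rerouting lemma behind both theorems. Sections 5 and 6 prove Theorems 1.6 and 1.4, respectively.

## 2 Overview of the lower bounds

**Recap of the approach in [CKL22].** Chen, Khanna, and Li prove lower bounds for weighted sparsification by one-shot randomized sketches. They observe that a sketch misses an edge if the edge's column can be routed through the other columns by a flow of small norm. To find such flows, they downscale a few edges until every leverage score is small, extending a lemma of [CLMMPS15]. They then show that a random subgraph retains the needed routing properties. We use the same two steps, with edges sampled in place of vertices.

**Our approach for linear queries.** The adversary holds a weight vector consistent with its answers, in which edges have leverage score at most $\tau$. A new round of $N$ queries may concentrate on some edges. Downscaling a set $T$ of about $N/\tau'$ edges restores regularity at a new level $\tau'$.

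The difficulty is that downscaling $T$ must not change the old answers. This can be impossible, since an old query may have asked for the total weight of $T$.

We resolve this by sampling each edge of $T$ with probability $\tilde O(\tau)$ and moving the lost weight onto the sample. Almost regularity makes the resulting error small in every coordinate, and an iteration removes it exactly. The sampled edges become *exceptions*, which the algorithm is allowed to find.

A round creates $\tilde O(N\tau/\tau')$ exceptions. To keep their number below $m$, it suffices for $\tau$ to grow by a factor $\tilde O(N/m)$ per round. After $r$ rounds, $\tau$ is still small if $N$ is well below $m(M/m)^{1/r}$. The adversary then deletes an edge of the output in the same way.

**Our approach for arbitrary algorithms.** We split the stream among polynomially many players, each inserting a random set. The use of many players to obtain linear structure follows [HLY19]. Revealing the memory between players confines each player to a class of interchangeable inputs. The average covariance of these classes is proportional to roughly $I-B$, and $B$ takes the place of the projection onto the queries. Entropy loss takes the place of leverage.

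The players form $p+1$ batches. In each pass, the last unused batch swaps inputs within its classes to delete the edges on which the preceding batch has become irregular. The final batch deletes an edge of the output.

## 3 Preliminaries

We write $u\circ v$ for the coordinatewise product.

### 3.1 Leverage scores

Let $A$ be a matrix with rows $a_e$. The *leverage score* of row $e$ is the $e$-th diagonal entry of the orthogonal projection onto the column space of $A$. For $A\neq0$ it equals $\max_{y:Ay\ne0}\langle a_e,y\rangle^2/\|Ay\|_2^2$. Hence scaling the rows by factors in $[c,c']$ multiplies each score by at most $(c'/c)^2$.

**Lemma 3.1 ([CLMMPS15]).** For every $A\in\mathbb R^{M\times d}$ and $\alpha>0$, there is $s\in[0,1]^M$ with at most $d/\alpha$ entries different from 1 such that all leverage scores of $\operatorname{diag}(s)A$ are at most $\alpha$.

### 3.2 Probability and entropy

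**Fact 3.2 (Bernstein's maximal inequality, see [BLM13]).** Suppose each of $W_1,\dots,W_M$ has variance at most $V$ and is a sum of independent mean-zero variables bounded by $c$ in absolute value. Then $\mathbb E\max_i|W_i|\le\sqrt{2V\ln(2M)}+c\ln(2M)$.

**Fact 3.3 (Symmetrization and contraction, see [LT91]).** Let $Y\subseteq\mathbb R^T$ be bounded. Let $\delta_e$ be Bernoulli variables of mean $q$ and $\sigma_e$ uniform signs, all independent. Then
$$\mathbb E\sup_{y\in Y}\sum_e(1-\delta_e/q)|y_e|\le2\,\mathbb E\sup_{y\in Y}\sum_e\sigma_e\delta_ey_e/q .$$

We write $\operatorname{Ent}$ for Shannon entropy in bits. The binary entropy function $h$ satisfies
$$(2\pi-1)^2\le2(1-h(\pi))\qquad\text{and}\qquad h(\pi)\le2\sqrt{\pi(1-\pi)}.\tag{1}$$

## 4 Rerouting through an almost regular matrix

For $\varepsilon\in(0,1]$, let $\kappa(\varepsilon)=10^8\varepsilon^{-2}\ln(2M)$.

**Lemma 4.1 (Rerouting lemma).** Let $|H|\le M$ and $\tau>0$. Let $B\in\mathbb R^{H\times H}$ be symmetric, with $0\preceq B\preceq2I$ and $B_{ee}\le2\tau$ for all $e$. For every $T\subseteq H$ and $b\in[1/2,2]^T$, there are $X\subseteq T$ with $|X|\le\kappa(\varepsilon)\tau|T|$ and $\xi\in\mathbb R^H$ with $\|\xi\|_\infty\le3/\tau$ such that $y=(I-B)\xi$ satisfies:

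1. $y_e=-b_e$ for $e\in T\setminus X$;
2. $y_e\ge-\varepsilon$ for $e\in X$;
3. $|y_e|\le\varepsilon$ for $e\in H\setminus T$.

The proof combines the standard analysis of $\ell_1$ row sampling [Tal90, CP15] with a residual iteration in the style of [LV10].

*Proof.* Let $q=\kappa(\varepsilon)\tau/10$. If $q\ge1/10$, take $X=T$ and $\xi=0$. Otherwise, include each $e\in T$ in $X$ independently with probability $q$, and let $\delta_e$ indicate this event. Define $\xi^0_e=b_e(\delta_e/q-1)$ on $T$ and $\xi^0_e=0$ elsewhere.

**Choosing the sample.** We have $|B_{ef}|\le2\tau$ and $\sum_fB_{ef}^2=(B^2)_{ee}\le4\tau$. Let $\zeta$ have independent mean-zero entries with $|\zeta_f|\le2/q$ and $\mathbb E\zeta_f^2\le4/q$. Fact 3.2, with $V=16\tau/q$ and $c=4\tau/q$, gives
$$\mathbb E\|B\zeta\|_\infty\le\varepsilon/200.\tag{2}$$
This applies to $\zeta=\xi^0$. It also applies to the vector with entries $\sigma_e\delta_e/q$ on $T$ and zero elsewhere. By Fact 3.3, the nonnegative random variable
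$$F=\sup_{\|\lambda\|_1\le1}\Big(\sum_{e\in T}|(B\lambda)_e|-\frac1q\sum_{e\in X}|(B\lambda)_e|\Big)$$
therefore has mean at most $\varepsilon/100$. By Markov's inequality, we can fix $X$ so that
$$|X|\le10q|T|,\qquad\|B\xi^0\|_\infty\le\varepsilon/10,\qquad F\le\varepsilon/10.$$

**Claim 4.2.** For every $\rho$ supported on $T$, there is $u$ supported on $X$ with $\|u\|_\infty\le\|\rho\|_\infty/q$ and $\|B(\rho-u)\|_\infty\le(\varepsilon/10)\|\rho\|_\infty$.

*Proof.* Scale so that $\|\rho\|_\infty=1$. Let $u$ range over vectors supported on $X$ with $\|u\|_\infty\le1/q$. The minimax theorem gives
$$\min_u\|B(\rho-u)\|_\infty=\max_{\|\lambda\|_1\le1}\Big(\langle B\lambda,\rho\rangle-\frac1q\sum_{e\in X}|(B\lambda)_e|\Big)\le F.\qquad\square$$

**Removing the error.** For $i\ge1$, let $\rho^i$ equal $B\xi^{i-1}$ on $T\setminus X$ and zero elsewhere. Let $u^i$ be given by Claim 4.2 for $\rho^i$, and put $\xi^i=\rho^i-u^i$. By induction,
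$$\|\rho^i\|_\infty\le(\varepsilon/10)^i\qquad\text{and}\qquad\|B\xi^i\|_\infty\le(\varepsilon/10)^{i+1}.$$
So $\xi=\sum_{i\ge0}\xi^i$ converges, with $\|B\xi\|_\infty\le\varepsilon/9$ and $\|\xi\|_\infty\le3/q\le3/\tau$.

For $e\in T\setminus X$, we have $\xi_e=-b_e+\sum_{i\ge1}\rho^i_e=-b_e+(B\xi)_e$, which is item 1. For $e\in X$, we have $\xi_e\ge(b_e(1-q)-\varepsilon/9)/q>0$, which gives item 2. For $e\notin T$, we have $\xi_e=0$, which gives item 3. $\square$

Both lower bounds apply the lemma on the following schedule. For $p$ rounds or passes and a given $\kappa$, set
$$R=\Big(\frac M{2m}\Big)^{1/p}\ge1,\qquad\tau_t=\frac{mR^t}{\kappa M}\quad(0\le t\le p).\tag{3}$$

**Fact 4.3.** Suppose $|T_t|\le m/(4p\kappa\tau_{t-1})$ for $1\le t\le p$, and $|T_{p+1}|\le m$. Suppose also that $|X_t|\le\kappa\tau_{t-1}|T_t|$ for $1\le t\le p+1$. Then $\sum_t|T_t|\le M/2$ and $\sum_t|X_t|\le3m/4$.

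*Proof.* For $t\le p$, we have $\kappa\tau_{t-1}\ge m/M$, so $|T_t|\le M/(4p)$. Also $|X_t|\le m/(4p)$. Finally, $|T_{p+1}|\le M/4$, and $\kappa\tau_p=1/2$ gives $|X_{p+1}|\le m/2$. $\square$

## 5 A lower bound for linear queries

*Proof of Theorem 1.6.* Use (3) with $p=r$ and $\kappa=\kappa(1/2)$. Suppose an algorithm makes at most
$$N\le\frac{mR}{144\kappa r^2}$$
queries per round. We construct an input on which it fails.

Let $A_t$ be the matrix whose columns are the queries of the first $t$ rounds. The adversary maintains weights $w$, auxiliary weights $v$, and a set $X$ of exceptions. After round $t$ they satisfy:

- (a) $w$ is consistent with all answers so far;
- (b) $0\le v\le w$, and $v_e=w_e$ for $e\notin X$;
- (c) all leverage scores of $\operatorname{diag}(v)A_t$ are at most $\tau_t$.

Initially $w=v=\mathbf 1$ and $X=\emptyset$.

**Answering round $t$.** Apply Lemma 3.1 to $\operatorname{diag}(v)A_t$ with $\alpha=\tau_t/36$ to obtain $s$. Let $T_t=\{e\notin X:s_e<1/2\}$. Then
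$$|T_t|\le\frac{36rN}{\tau_t}\le\frac m{4r\kappa\tau_{t-1}}.$$

Let $B$ be the orthogonal projection onto the column space of $\operatorname{diag}(v)A_{t-1}$. By (c), Lemma 4.1 applies with $\tau=\tau_{t-1}$, $\varepsilon=1/2$, $T=T_t$, and $b_e=1-s_e$. It yields $X_t$ and $y$. Put $w'=w+v\circ y$.

Since $y$ is orthogonal to the columns of $\operatorname{diag}(v)A_{t-1}$, the vector $w'$ is consistent with all old answers. Moreover:

- for $e\in T_t\setminus X_t$, we have $w'_e=s_ev_e$;
- for every other $e$, we have $w'_e\ge w_e-v_e/2\ge w_e/2$;
- for $e\notin X\cup T_t$, we also have $w'_e\le3v_e/2$ and $s_e\ge1/2$.

Define $v'_e=s_ev_e/2$ for $e\in X\cup X_t$, and $v'_e=w'_e$ otherwise. Then $0\le v'\le w'$, and
$$\tfrac12s_ev_e\le v'_e\le3s_ev_e\qquad\text{for all }e.$$
So all leverage scores of $\operatorname{diag}(v')A_t$ are at most $36\alpha=\tau_t$. The adversary answers round $t$ according to $w'$ and continues with $(w',v',X\cup X_t)$.

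**Refuting the output.** Let $O$ be the output, and put $T_{r+1}=O\setminus X$. Apply Lemma 4.1 once more, with the projection for $\operatorname{diag}(v)A_r$ and with $b=\mathbf 1$. The vector $w'=w+v\circ y$ is nonnegative, is consistent with all answers, and vanishes on $T_{r+1}\setminus X_{r+1}$.

It is positive outside $\bigcup_tT_t$, and its nonzero coordinates in $O$ all lie in $\bigcup_tX_t$. By Fact 4.3, it has at least $M/2$ nonzero coordinates, of which at most $3m/4$ are in $O$. So the algorithm fails on $w'$. Since $R\ge\frac12(M/m)^{1/r}$, the theorem follows. $\square$

## 6 A lower bound for dynamic streams

Throughout this section, $J=M^{20}$ and $U=M^{16}$.

### 6.1 Almost regular batches

A *batch* on $H\subseteq[M]$ is a tuple of nonempty sets $\mathcal Z_1,\dots,\mathcal Z_J\subseteq\{0,1\}^H$. Let $Z_j$ be uniform on $\mathcal Z_j$, and let $Y_j=2Z_j-\mathbf 1$. For $T\subseteq H$, define
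$$D(T)=|T|-\frac1J\sum_j\operatorname{Ent}(Z_{j,T}),\qquad Q=\frac1J\sum_j\mathbb E\,Y_jY_j^\top.$$
The *deficiency* $D$ is nonnegative and monotone.

**Definition 6.1.** A batch is *$\tau$-almost regular* if $D(T)\le\tau|T|$ for all $T\subseteq H$. It is *isotropic* if every entry of $Q-I$ has absolute value at most $M^{-8}$.

The next two lemmas are the counterparts of Lemmas 3.1 and 4.1. The first is an averaged form of the density restoration used in lifting theorems [GLMWZ16].

**Lemma 6.2 (Almost regular decomposition).** Let $\tau\ge M^{-2}$. Every batch on $H$ has a set $T\subseteq H$ with $|T|\le2D(H)/\tau$ and the following property. Draw $z_j\in\mathcal Z_j$ independently and uniformly, and keep in $\mathcal Z_j$ only the vectors that agree with $z_j$ on $T$. With probability at least $1-1/M$, the resulting batch on $H\setminus T$ is $\tau$-almost regular.

**Lemma 6.3 (Rerouting through a batch).** Let $\tau\ge M^{-2}$, $\varepsilon\in[1/M,1/4]$, and $\kappa=\kappa(\varepsilon/2)+2$. Fix an isotropic, $\tau$-almost regular batch on $H$ and a set $T\subseteq H$. Draw $z_j\in\mathcal Z_j$ independently and uniformly.

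With probability at least $1-1/M$, the following holds for every integer vector $a\in[U/2,2U]^T$. There are $z'_j\in\mathcal Z_j$ and $X\subseteq T$ with $|X|\le\kappa\tau|T|$ such that $\Delta=\sum_j(z'_j-z_j)$ satisfies:

1. $\Delta_e=-a_e$ for $e\in T\setminus X$;
2. $\Delta_e\ge-\varepsilon U$ for $e\in X$;
3. $|\Delta_e|\le\varepsilon U$ for $e\in H\setminus T$.

### 6.2 Proof of Theorem 1.4 using Lemmas 6.2 and 6.3

Let $\varepsilon=1/(4p)$ and $\kappa=\kappa(\varepsilon/2)+2=O(p^2\log M)$. Define $R$ and $\tau_t$ by (3), so that $\tau_t\ge M^{-2}$. Suppose an algorithm uses
$$S\le\frac{mR}{32\kappa p^3}$$
bits. We construct a stream on which it fails, which proves the theorem.

**The hard distribution.** There are $(p+1)J$ players, arranged in consecutive batches $0,1,\dots,p$ of $J$ players each. Player $j$ draws $z_j\in\{0,1\}^M$ independently and uniformly, and inserts its nonzero coordinates in increasing order. After the last player, the stream deletes $\lfloor(p+1)J/2\rfloor-U$ copies of every coordinate.

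Write $x$ for the final vector. The stream has length at most $M^{22}$, and it is valid whenever $x\ge0$. Let $\mathcal E$ be the event that $|x_e-U|\le2M^{12}$ for all $e$, for the inputs as originally drawn. Chebyshev's inequality gives $\Pr[\mathcal E]\ge1-1/M$.

**The adversary.** We reveal information about the inputs step by step, and call everything revealed so far the *history*. A player is *free* until its whole input is revealed. Its *class* is the set of inputs consistent with what has been revealed about it.

Each step reveals a function of one free player's input, and the function is determined by the history. Hence, given the history, the free inputs are independent and uniform on their classes.

Let $H_0=[M]$. At the start of stage $t=1,\dots,p+1$, the following hold:

- batches $0,\dots,p-t+1$ are free;
- the members of each class agree outside $H_{t-1}$, so we regard the class as a subset of $\{0,1\}^{H_{t-1}}$;
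- batch $p-t+1$ is isotropic and $\tau_{t-1}$-almost regular;
- the history determines the memory between any two players, and at the end, in each of passes $1,\dots,t-1$.

All four are immediate for $t=1$. For $t\le p$, stage $t$ has three steps.

1. Going through the players of batches $0,\dots,p-t$ in order, reveal the memory after each of them in pass $t$. Abort if batch $p-t$ now has $D(H_{t-1})>4p^2S$.
2. Let $T_t$ be the set given by Lemma 6.2 for batch $p-t$ with $\tau=\tau_t$. Put $H_t=H_{t-1}\setminus T_t$. Reveal the coordinates in $T_t$ of all players in batches $0,\dots,p-t$. Abort unless batch $p-t$ is now isotropic and $\tau_t$-almost regular on $H_t$.
3. Reveal the inputs of batch $p-t+1$. The history now determines the restriction $a$ of $x$ to $T_t$. Abort if $a\notin[U/2,2U]^{T_t}$, or if the conclusion of Lemma 6.3 fails for this batch with $T=T_t$ and $\tau=\tau_{t-1}$. Otherwise, replace the batch's inputs by the vectors $z'_j$ from the lemma, chosen by a fixed rule. Let $X_t$ be the set of exceptions.

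Each replacement comes from the class that the player had before step 3. So it changes no memory contents between players in passes $1,\dots,t-1$, and no coordinate of $x$ outside $H_{t-1}$. The memory contents revealed in step 1 are also unchanged, because those players come earlier in the stream. After step 3, all later inputs are known, so the history determines the rest of pass $t$. Thus the four conditions hold for stage $t+1$.

After stage $p$, the history determines the output $O$. In stage $p+1$, we put $T_{p+1}=O\cap H_p$ and $H_{p+1}=H_p\setminus T_{p+1}$, and perform only step 3. This leaves the output unchanged.

**Claim 6.4.** With positive probability, $\mathcal E$ holds and no stage aborts.

*Proof.* We bound each way of aborting.

*Step 1.* For a free player with class $\mathcal Z\subseteq\{0,1\}^H$, consider the nonnegative quantity $|H|-\log|\mathcal Z|$, which starts at zero. Revealing $S$ bits increases its expectation by at most $S$. Revealing the coordinates in $T$ and removing $T$ from $H$ changes its expectation by $\operatorname{Ent}(Z_T)-|T|\le0$. The deficiency tested in step 1 is the average of this quantity over a batch. Its expectation, counting it as zero after an abort, is at most $pS$. By Markov's inequality, the $p$ tests fail with total probability at most $1/4$.

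*Step 2.* Almost regularity fails with probability at most $1/M$ per stage, by Lemma 6.2. For isotropy, note that $Q_{ee}=1$. For $e\ne f$, the entry $Q_{ef}$ is the conditional expectation, given the history, of
$$\frac1J\sum_j(2z_{j,e}-1)(2z_{j,f}-1).$$
Free inputs have never been replaced, so this average has second moment $1/J$. By Jensen's and Chebyshev's inequalities, $|Q_{ef}|>M^{-8}$ has probability at most $M^{-4}$. A union bound over pairs gives $M^{-2}$ per stage.

*Step 3.* The set $T_t$ is determined before the batch is revealed, and steps 1 and 2 do not affect that batch's classes. So Lemma 6.3 fails with probability at most $1/M$ per stage. On $\mathcal E$, item 3 of that lemma shows that after stage $t$,
$$|x_e-U|\le2M^{12}+t\varepsilon U\qquad\text{for all }e\in H_t.\tag{4}$$
For $t\le p$ this is at most $U/2$, so $a$ is always in range.

The total failure probability is $1/4+O(p/M)<1$. $\square$

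Fix an outcome given by Claim 6.4. For $t\le p$, Lemma 6.2 gives
$$|T_t|\le\frac{8p^2S}{\tau_t}\le\frac m{4p\kappa\tau_{t-1}},$$
so Fact 4.3 applies.

The final vector $x$ is zero on every $T_t\setminus X_t$ and positive on every $X_t$. By (4), it is positive on $H_{p+1}$. Thus the stream is valid, and $x$ has at least $M/2$ nonzero coordinates. The output $O$ is disjoint from $H_{p+1}$, so at most $\sum_t|X_t|\le3m/4$ of its coordinates are nonzero. The algorithm fails on this stream. $\square$

### 6.3 Proof of Lemma 6.2

Choose $T\subseteq H$ maximizing $D(T)-\tau|T|/2$. Comparing with the empty set gives $|T|\le2D(T)/\tau\le2D(H)/\tau$.

Fix a nonempty $T'\subseteq H\setminus T$. After conditioning, its deficiency is an average of $J$ independent variables in $[0,|T'|]$. By the chain rule and the choice of $T$, this average has mean
$$D(T\cup T')-D(T)\le\tau|T'|/2.$$
By Hoeffding's inequality, it exceeds $\tau|T'|$ with probability at most $e^{-J\tau^2/2}\le e^{-M^{16}/2}$. A union bound over the at most $2^M$ sets $T'$ finishes the proof. $\square$

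### 6.4 Proof of Lemma 6.3

Some players will realize the vector of Lemma 4.1 approximately. The others will correct the error one unit at a time.

**Discarding rigid coordinates.** This step is similar to the thickness argument of [RM99]. Start with $T'=T$. While some $e\in T'$ has
$$\frac1J\sum_j\operatorname{Ent}(Z_{j,e}\mid Z_{j,T'\setminus\{e\}})<\frac12,$$
remove it from $T'$. Each removal lowers $D(T')$ by more than $1/2$. So the removed set $X^{(0)}=T\setminus T'$ has size at most $2\tau|T|$.

**The matrix.** Let $\mu_j=\mathbb EY_j$ and $B=\frac1J\sum_j\mu_j\mu_j^\top$. Isotropy gives $0\preceq B\preceq Q\preceq2I$. The first inequality in (1) gives $B_{ee}\le2D(\{e\})\le2\tau$. So $B$ satisfies the hypotheses of Lemma 4.1.

**Alternative inputs.** Independently give each player a role. It is *coarse* with probability $1/2$, and has role $e$ with probability $1/(2M)$ for each $e\in[M]$. Then draw an alternative input $\tilde z_j$:

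- For a coarse player, $\tilde z_j$ is uniform on $\mathcal Z_j$ and independent of $z_j$.
- For role $e\in T'$, it is uniform among the members of $\mathcal Z_j$ that agree with $z_j$ on $T'\setminus\{e\}$.
- For any other role, $\tilde z_j=z_j$.

Let $d_j=\tilde z_j-z_j$, and let $C$ be the set of coarse players. Then
$$\mathbb E\sum_{j\in C}d_j=0,\qquad\mathbb E\sum_{j\in C}d_jd_j^\top=\sum_j\operatorname{Cov}(Z_j)=\frac J4(Q-B).$$

For $e\in T'$, let $\pi_j=\Pr[Z_{j,e}=1\mid Z_{j,T'\setminus\{e\}}]$. Given role $e$, each of the events $d_{j,e}=1$ and $d_{j,e}=-1$ has probability $\mathbb E\,\pi_j(1-\pi_j)$. By the choice of $T'$, the second inequality in (1), and Jensen's inequality, the average of these probabilities over $j$ is at least $1/16$. So for each sign, the expected number of players with role $e$ and that value of $d_{j,e}$ is at least $J/(32M)$.

We have described at most $2M^2$ scalar sums, each of $J$ independent terms in $[-1,1]$. By Chebyshev's inequality, all are within $M^{12}$ of their means with probability at least $1-1/M$. Together with isotropy, this gives:

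- (i) $\|\sum_{j\in C}d_j\|_\infty\le M^{12}$;
- (ii) $\sum_{j\in C}d_jd_j^\top=\frac J4(I-B)+E$, where all $|E_{ef}|\le2M^{12}$;
- (iii) for each $e\in T'$ and each sign, at least $M^{13}$ players with role $e$ have $d_{j,e}$ equal to that sign.

These properties do not depend on $a$. Assume they hold, and fix any $a$.

**Coarse switches.** Apply Lemma 4.1 to $B$ and $T'$, with $b_e=a_e/U$ and accuracy $\varepsilon/2$. We obtain $X^{(1)}$, $\xi$, and $y=(I-B)\xi$, where $\|\xi\|_1\le3M/\tau\le3M^3$. For $j\in C$, let
$$\theta_j=\frac12+\frac{4U}J\langle d_j,\xi\rangle\in[0,1].$$
By (i) and (ii),
$$\Big\|\sum_{j\in C}\theta_jd_j-Uy\Big\|_\infty\le\frac{M^{12}}2+\frac{4U}J\cdot2M^{12}\cdot3M^3\le M^{12}.$$

The polytope $\{\theta'\in[0,1]^C:\sum\theta'_jd_j=\sum\theta_jd_j\}$ has a vertex with at most $M$ fractional coordinates. Rounding them gives a set of coarse players whose vectors $d_j$ sum to some $\Delta'$ with $\|\Delta'-Uy\|_\infty\le2M^{12}$. Switch these players from $z_j$ to $\tilde z_j$.

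**Fine switches.** For each $e\in T'\setminus X^{(1)}$, the integer $\Delta'_e+a_e$ has absolute value at most $2M^{12}$. By (iii), we can cancel it by switching that many players with role $e$. These switches change no other coordinate in $T'$, and there are at most $2M^{13}$ of them in total.

The resulting $\Delta$ equals $-a_e$ on $T'\setminus X^{(1)}$. On every other coordinate, it differs from $Uy$ by at most $2M^{12}+2M^{13}\le\varepsilon U/2$. Items 1–3 therefore hold with $X=X^{(0)}\cup X^{(1)}$, and $|X|\le(2+\kappa(\varepsilon/2))\tau|T|$. $\square$

## Appendix A. The matching upper bounds

We include these known algorithms to make the tightness claims self-contained.

**Support finding.** Let $g=\lceil(M/m)^{1/p}\rceil$. Start with $m$ intervals of length at most $g^p$ covering $[M]$. In each pass, split every current interval into $g$ parts and sum $x$ over each part. Keep $m$ parts with positive sum, or all such parts if there are fewer. After $p$ passes the intervals are single coordinates, and $m$ of them are kept. This uses $O(mg\log M)$ bits.

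**Spanning forest** (following [ACK21]). Fix $4\le k\le n$ and merge components in phases. When $c$ components are unfinished, let $g=\lfloor\sqrt{nk/c}\rfloor\ge2$.

Each unfinished component runs the interval search with branching $g$ to find $g$ adjacent components, or all of them if there are fewer. It then finds one edge to each by a second search. This takes $O(\log n/\log g)$ passes and $cg^2\le nk$ counters.

Merge along the edges found, retaining a forest. A new component is finished if all its parts found fewer than $g$ neighbors. Any other new component has at least $g+1$ parts. So the ratio $nk/c$ is raised to at least the power $3/2$ in each phase, and the pass counts form a geometric series.

In total, the algorithm uses $O(\log n/\log k)$ passes and $O(nk\log n)$ bits. Take $k=\max\{4,\lceil n^{1/p}\rceil\}$.
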